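# Global dynamics of two interacting kinks in the $\phi^6$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the $\phi^6$ equation joining $-1$ to $1$, with energy $\epsilon$ above twice the kink energy, is a sum of two kinks and a remainder. Moutinho bounded the remainder with a factor that grows exponentially in time. Under the same hypotheses we replace this factor by one that is bounded in time. The resulting estimate is sharp when the kinks start at distance $O(\log\frac1\epsilon)$ or are receding. We also prove that every such solution has exactly one collision and converges locally, as $t\to\pm\infty$, to two kinks with distinct velocities. The main tool is a monotonicity formula showing that radiation always pushes the kinks apart.

## 1. Introduction

We study
$$\phi_{tt}-\phi_{xx}+U'(\phi)=0,\qquad U(\phi)=\tfrac12\phi^2(1-\phi^2)^2. \tag{1}$$
The normalisation of [1] differs by a dilation of $(t,x)$ by $\sqrt2$, which only changes constants. The kinks are $H_2(x)=H(x)=(1+e^{-2x})^{-1/2}$ and $H_1(x)=-H(-x)$. Each has energy $M=\int H'^2=\frac14$. The boosted states are
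$$\mathbf H_j(a,v)=\big(H_j(\gamma(x-a)),\,-v\gamma H_j'(\gamma(x-a))\big),\qquad \gamma=\gamma(v)=(1-v^2)^{-1/2}.$$
We write $\|\cdot\|$ for the $H^1\times L^2$ norm and $\|\cdot\|_2$ for the $L^2$ norm.

Throughout, $\vec\phi=(\phi,\phi_t)$ is an arbitrary solution in $(H_1+H_2,0)+H^1\times L^2$ with energy
$$\int\big(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U(\phi)\big)=2M+\epsilon,\qquad 0<\epsilon<\epsilon_0 .$$
The small number $\epsilon_0$ and all implicit constants are absolute. We put $L=\log(1/\epsilon)$ and $\tau=\epsilon^{1/2}|t|/L$.

### 1.1 Previous results

Moutinho [1] proved that there are $x_1,x_2\in C^2(\mathbb R)$ such that $g=\phi-\sum_jH_j(\cdot-x_j)$ is orthogonal to both $H_j'(\cdot-x_j)$ and, with $\vec g=(g,g_t)$ and $\ell=x_2-x_1$,
$$e^{-\ell}+\dot x_1^2+\dot x_2^2+\|\vec g\|^2\simeq\epsilon\qquad\text{for all }t. \tag{2}$$
Let $\eta=\|\vec g(0)\|+\epsilon$, and let $d_1,d_2$ solve $\ddot d_j=(-1)^j8e^{-(d_2-d_1)}$ with the same initial positions and velocities as $x_1,x_2$. The main theorems of [1] are
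$$\|\vec g(t)\|^2\lesssim\eta^2e^{C\tau}, \tag{3}$$
$$\epsilon|x_j-d_j|+\epsilon^{1/2}|\dot x_j-\dot d_j|\lesssim\eta^2L^{11}e^{C\tau}. \tag{4}$$
Estimate (3) improves on (2) only for $|t|\lesssim\epsilon^{-1/2}L^2$.

To my knowledge, (3) and (4) remain the best results for general data. Related work covers other situations.

- Chen and Jendrej [4] constructed the solution that converges exponentially to two given receding kinks, and proved uniqueness in that class.
- Moutinho [2] showed that, at low speed $v$, the collision in this solution is elastic up to $O(v^k)$ for every $k$. He also proved forward orbital stability of receding kinks under odd perturbations of size $v^{2+\theta}$, with a square-root loss. He lists uniqueness without a convergence rate as open.
- Asymptotic stability of a single kink is due to Kowalczyk, Martel, Muñoz and Van Den Bosch [3]. See [7] for single kinks with an internal mode.
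- Attracting kink clusters at threshold energy are classified in [5, 6]. A static stability inequality for two $\phi^6$ kinks is proved in [8].

### 1.2 New results

**Theorem 1 (the remainder).** For all $t\in\mathbb R$,
$$\|\vec g(t)\|^2\lesssim\eta^2\,\frac{\ell(0)}{\min_{[0,t]}\ell}\lesssim\eta^2\min\Big\{1+\tau,\ \frac{\ell(0)}{L}\Big\}. \tag{5}$$
Moreover $\liminf_{t\to\pm\infty}\|\vec g(t)\|\gtrsim\epsilon$. There is a *collision time* $t_*$ such that $\ell(t)\ge\ell(s)-C\epsilon^{1/2}$ whenever $s$ lies between $t_*$ and $t$. In particular:

1. Every solution satisfies $\sup_{t\in\mathbb R}\|\vec g(t)\|\simeq\|\vec g(t_*)\|+\epsilon$.
2. If $\ell(0)\le C_0L$, then $\eta\lesssim\sup_{t\in\mathbb R}\|\vec g(t)\|\lesssim C_0^{1/2}\eta$.
3. If $\dot\ell(0)\ge C\epsilon$, then $t_*<0$ and $\sup_{t\ge0}\|\vec g(t)\|\simeq\eta$.

**Theorem 2 (asymptotic stability).** There are $C^1$ functions $a_j=x_j+O(\epsilon)$ and $v_j=\dot x_j+O(\epsilon)$ such that $h=(u,w)=\vec\phi-\sum_j\mathbf H_j(a_j,v_j)$ has the following properties.

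1. The local energies $E_j=\int\operatorname{sech}^2(x-a_j)\,(u^2+u_x^2+w^2)\,dx$ satisfy $\int_{\mathbb R}E_j\,dt\lesssim\epsilon^{1/2}$ and tend to $0$ as $t\to\pm\infty$.
2. The limits $v_j^\pm=\lim_{t\to\pm\infty}v_j=\lim_{t\to\pm\infty}\dot a_j$ exist, with $v_1^->v_2^-$ and $v_1^+<v_2^+$.
3. If $\underline\ell$ is the minimum of $\ell$ between two times $s$ and $t$, then
$$\|h(t)\|^2\lesssim\frac{\ell(s)}{\underline\ell}\,\|h(s)\|^2+e^{-2\underline\ell}. \tag{6}$$

No symmetry is assumed, and the radiation may carry almost all of the excess energy.

**Theorem 3 (the trajectories).** For all $t$,
$$\epsilon^{1/2}|\dot x_j-\dot d_j|\lesssim\eta^2L^2(1+\tau)^3,\qquad \epsilon|x_j-d_j|\lesssim\eta^2L^3(1+\tau)^4 .$$
If time is normalised so that $t_*=0$, then
$$\sup_{t\in\mathbb R}|\dot x_j-\dot d_j|\lesssim\frac{\eta^2}{e^{-\ell(0)/2}+\eta}+\epsilon^{3/2}L .$$

The next result settles the uniqueness problem of [2] at low speed.

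**Corollary 4.** For each small $v>0$ there is exactly one solution such that $\|\vec\phi(t)-\mathbf H_1(-vt,-v)-\mathbf H_2(vt,v)\|\to0$ as $t\to+\infty$.

For kinks arriving from a distance much larger than $L$, the bound (5) is uniform in time but depends on that distance. I do not know whether this dependence can be removed.

### 1.3 Method and credits

The vacuum between the kinks is lighter than the outer vacua, so radiation can be trapped there. This obstructs the usual virial argument. We use the relative momentum of the kinks as a Lyapunov function instead.

Romańczukiewicz [9] observed, numerically and perturbatively, that waves from either side push a $\phi^6$ kink in the same direction. Proposition 7 below is a rigorous nonlinear form of this observation. Its proof uses the Darboux factorisation of [3], a Carleman estimate in the manner of Calderón [12], and a finite-difference version of a nonlinear Hardy inequality from [10]. The modulation follows [3, 6]. The energy functionals adapt those of [1, 5], with a piecewise affine velocity field as in [11].

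From [1, §2] we use only (2) and the following coercivity estimate, valid when $a_2-a_1$ is large:
$$\int u_x^2+U''\Big(\sum_jH_j(\cdot-a_j)\Big)u^2\ \ge\ c\|u\|_{H^1}^2-C\sum_j\langle u,H_j'(\cdot-a_j)\rangle^2. \tag{7}$$

## 2. Modulation

Write $\vec\phi=\mathbf K_1+\mathbf K_2+h$ with $\mathbf K_j=\mathbf H_j(a_j,v_j)$ and $h=(u,w)$. Let $K_j$ be the first component of $\mathbf K_j$, and put $K=K_1+K_2$, $\gamma_j=\gamma(v_j)$ and $j'=3-j$.

Let $\Omega((u,w),(\tilde u,\tilde w))=\int(u\tilde w-w\tilde u)$. Differentiating $v_j\int(\partial_xK_j)^2=M\gamma_jv_j$ in $v_j$ gives $\Omega(\partial_v\mathbf K_j,\partial_x\mathbf K_j)=M\gamma_j^3$.

**Lemma 5.** There are $C^1$ functions $a_j,v_j$ such that
$$\Omega(\partial_x\mathbf K_j,h)=\Omega(\partial_v\mathbf K_j,h)=0, \tag{8}$$
$$|a_j-x_j|+\|h-\vec g\|\lesssim\epsilon,\qquad|v_j-\dot x_j|\lesssim\epsilon^{1/2}(\|\vec g\|+\epsilon). \tag{9}$$

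*Proof.* Differentiating the orthogonality conditions for $g$ gives $\langle g_t,H_j'(\cdot-x_j)\rangle=O(\epsilon^{1/2}\|\vec g\|)$. At $(a_j,v_j)=(x_j,\dot x_j)$ we have $h=\vec g+O(\epsilon)$, so the four quantities in (8) are $O(\epsilon)$. Their Jacobian is $M$ times a signed permutation matrix plus $o(1)$, and their second derivatives are bounded. The inverse function theorem gives a locally unique solution at distance $O(\epsilon)$. It is $C^1$ in time because $\vec\phi$ is $C^1$ in the $L^2\times H^{-1}$ topology.

Finally, $w=g_t+\sum_j(v_j-\dot x_j)H_j'(\cdot-x_j)+O_{L^2}(\epsilon^{3/2})$. The first condition in (8) gives $\langle w,H_j'(\cdot-x_j)\rangle=O(\epsilon^{1/2}\|h\|)$, and the last bound follows. ∎

Set
$$z=a_2-a_1,\quad \nu=v_2-v_1,\quad \beta=e^{-\gamma_1z}+e^{-\gamma_2z},\quad \mu=\sum_j\big(|\dot a_j-v_j|+|\dot v_j|\big).$$
Then $|v_j|+\|h\|\lesssim\epsilon^{1/2}$ and $e^{-(1+C\epsilon)z}\le\beta\le2e^{-z}\lesssim\epsilon$. In particular $z^3e^{-z}\lesssim\beta^{3/4}$.

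For a weight $\sigma$, put
$$|h|_\sigma=\|\sigma u\|_2+\|\sigma w\|_{H^{-1}},\qquad N_\kappa=\sum_j|h|_{\operatorname{sech}\kappa(x-a_j)},\qquad N=N_{1/3}.$$
We use freely that bounded Lipschitz functions are multipliers on $H^{-1}$. By (8),
$$|\langle u,H_j'(\cdot-a_j)\rangle|+|\langle w,H_j'(\cdot-a_j)\rangle|\lesssim\epsilon^{1/2}N. \tag{10}$$

For either value of $j$, the equation for $h$ is
$$\partial_th=\mathcal A_jh-(0,I+R_j)+r_1+r_2, \tag{11}$$
where
$$\mathcal A_jh=(w,\,u_{xx}-U''(K_j)u),\qquad r_j=(r_j^{(1)},r_j^{(2)})=(\dot a_j-v_j)\partial_x\mathbf K_j-\dot v_j\partial_v\mathbf K_j,$$
$$I=U'(K)-U'(K_1)-U'(K_2),\qquad R_j=U'(K+u)-U'(K)-U''(K_j)u .$$
Let $\Theta=e^{-|x-a_1|}+e^{-|x-a_2|}$. The formula for $H$ gives $|K_1K_2|(|K_1|+|K_2|)\lesssim\beta\Theta$ and $|\partial_xK_j|\lesssim\min(|K_j|,e^{-|x-a_j|})$. Since $U$ is an even polynomial,
$$|I|\lesssim\beta\Theta,\qquad|R_j\,\partial_xK_j|\lesssim e^{-|x-a_j|}u^2+\beta\Theta|u|. \tag{12}$$
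Thus the *radiation force* $F_j=\langle\partial_xK_j,R_j\rangle$ is $O(N^2+\beta N)$.

The operator $\mathcal A_j+v_j\partial_x$ is antisymmetric for $\Omega$. Differentiating the travelling wave equation gives
$$(\mathcal A_j+v_j\partial_x)\partial_x\mathbf K_j=0,\qquad(\mathcal A_j+v_j\partial_x)\partial_v\mathbf K_j=-\partial_x\mathbf K_j. \tag{13}$$

**Lemma 6.** We have
$$\mu\lesssim\beta+N^2,\qquad|\dot a_j-v_j|\lesssim\epsilon^{1/2}(\beta+N^2), \tag{14}$$
$$|\langle I,r_j^{(1)}\rangle|\lesssim\beta N^2+\beta^{5/2}, \tag{15}$$
$$M\tfrac{d}{dt}(\gamma_jv_j)=(-1)^j\,2e^{-\gamma_{j'}z}+F_j+O(\epsilon L\beta+\beta N+\epsilon^{1/2}N^2). \tag{16}$$

*Proof.* Differentiate (8) and use (11). The leading terms linear in $h$ vanish by (13) and (8). Both $\partial_x\mathbf K_j$ and $\partial_v\mathbf K_j$ are $O((1+\epsilon^{1/2}|x-a_j|)e^{-|x-a_j|})$. Their pairings with $r_{j'}$ are therefore $O(\mu\varsigma)$, where
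$$\varsigma=z(1+\epsilon^{1/2}z)^2e^{-z}\lesssim\min(\epsilon L,\beta^{3/4}).$$
We obtain
$$M\gamma_j^3\dot v_j=\langle\partial_xK_j,I+R_j\rangle+O(\mu N+\mu\varsigma),$$
$$M\gamma_j^3(\dot a_j-v_j)=\langle\partial_vK_j,I+R_j\rangle+O(\mu N+\mu\varsigma).$$
Since $\partial_vK_j=\gamma_j^2v_j(x-a_j)\partial_xK_j$, (12) gives (14). It also shows that the right sides equal $\langle\partial_xK_j,I\rangle$ and $\langle\partial_vK_j,I\rangle$ up to $O(N^2+\beta^{3/2})$. These leading terms cancel in
$$\langle I,r_j^{(1)}\rangle=(\dot a_j-v_j)\langle I,\partial_xK_j\rangle-\dot v_j\langle I,\partial_vK_j\rangle,$$
which proves (15).

For (16), take $j=2$ by symmetry and let $V=U''(H)$. We have $I=(U''(K_2)-1)K_1+O(K_1^2K_2)$ and $|K_1+e^{-\gamma_1(x-a_1)}|\le e^{-2\gamma_1(x-a_1)}$. Hence
$$\langle\partial_xK_2,I\rangle=-e^{-\gamma_1z}\int(V-1)H'\,e^{-\gamma_1y/\gamma_2}\,dy+O(z\beta^2).$$
Up to $O(\epsilon)$, the integral is $\int(H'''-H')e^{-y}dy=[(H''+H')e^{-y}]_{-\infty}^{\infty}=-2$. Since $z\beta\lesssim\epsilon L$, (16) follows. ∎

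## 3. Radiation pushes the kinks apart

**Proposition 7.** Let $\kappa\in\{\frac19,\frac1{27}\}$. There is $B\in C^1(\mathbb R)$ with $|B|\lesssim N_\kappa^2$ and
$$F_2-F_1+\dot B\ \ge\ cN_{3\kappa}^2-C\beta(\beta+\|h\|^2). \tag{17}$$

*Proof.* Let $\rho(y)=(e^{-3\kappa y}+e^{2\kappa y})^{-1}$, and put
$$X_2=|h|_{\rho(x-a_2)},\qquad X_1=|h|_{\rho(a_1-x)},\qquad X=X_1+X_2,$$
$$\mathcal R=\epsilon^{2\kappa}X^2+\beta X+\beta^2+\beta\|h\|^2 .$$
Then $N\lesssim N_{3\kappa}\lesssim X\lesssim\epsilon^{1/2}$. It suffices to find $\mathcal B=O(N_\kappa^2)$ with
$$F_2+\dot{\mathcal B}\ge cX_2^2-C\mathcal R. \tag{18}$$
Indeed, the symmetry $\phi\mapsto-\phi(t,-x)$ gives the same inequality for $-F_1$ and $X_1$. Adding the two and using Young's inequality gives (17).

**Step 0: the moving frame.** Write $a=a_2$ and $v=v_2$, use the variables $(t,y)$ with $y=x-a$, and let a prime denote $\partial_y$. Then
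$$u_t=\dot au'+w+p_1,\qquad w_t=\dot aw'+u''-Vu-\mathcal N+p_2, \tag{19}$$
where $V=U''(H(y))$, $\mathcal N=U'(K+u)-U'(K)-U''(K)u=O(u^2)$, and
$$(p_1,p_2)=r_1+r_2-\big(0,\ I+(U''(K)-V)u\big).$$
We have $|U''(K)-V|\lesssim|K_1|+\epsilon e^{-|y|}$. With $\zeta=\min(1,e^{2\kappa y})$, we also have $\zeta|K_1|\lesssim e^{-2\kappa z}\rho(a_1-x)$; this is why $\rho$ is asymmetric. Therefore
$$\|\zeta p_1\|_2+\|\zeta p_2\|_2\lesssim\epsilon^{2\kappa}X+\beta. \tag{20}$$

**Step 1: the sign of the force.** Let $Y=H'$ and $m=Y'/Y=1-3H^2$. Put $A=\partial_y-m$ and $A^*=-\partial_y-m$. Then $A^*A=-\partial_y^2+V$ and $AA^*=-\partial_y^2+P$, where
$$V=m^2+m',\qquad P=m^2-m'=1+3H^4 .$$
Thus $P\ge1$ and $P'>0$.

For $\varphi\in H^{-1}$, let $S\varphi$ be the unique $L^2$ solution of $A^*S\varphi=\varphi^\perp:=\varphi-M^{-1}\langle\varphi,Y\rangle Y$. It exists and satisfies
$$\|\sigma S\varphi\|_{H^1}\lesssim\|\sigma\varphi\|_2,\qquad\|\sigma S\varphi\|_2\lesssim\|\sigma\varphi\|_{H^{-1}}\qquad(\sigma=1\text{ or }\rho).$$
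To see this, note that for $\varphi\in L^2$,
$$S\varphi=Y^{-1}\int_y^\infty Y\varphi^\perp=-Y^{-1}\int_{-\infty}^yY\varphi^\perp .$$
Use the first formula for $y>0$ and the second for $y<0$. The kernels are then $O(e^{-|y-\tilde y|})$, while $|\rho'/\rho|\le\frac13$. Young's convolution inequality and the equation give the first bound. For the second, write $\varphi=\varphi_0+A^*\varphi_1$ with $\|\sigma\varphi_0\|_2+\|\sigma\varphi_1\|_2\lesssim\|\sigma\varphi\|_{H^{-1}}$, so that $S\varphi=S\varphi_0+\varphi_1$.

Put $f=Su\in H^2$ and $q=Sw\in H^1$. Then $\|\rho f\|_{H^1}+\|\rho q\|_2\lesssim X_2$, and by (10),
$$u=A^*f+c_uY,\qquad w=A^*q+c_wY,\qquad|c_u|+|c_w|\lesssim\epsilon^{1/2}N. \tag{21}$$
It follows that $Su'=f'+S(c_uY'-m'f)$ and $Sw'=q'+S(c_wY'-m'q)$. Applying $S$ to (19) and using (20), we get
$$f_t=\dot af'+q+\tilde p_1,\qquad q_t=\dot aq'-AA^*f+\tilde p_2,$$
with $\|\rho\tilde p_1\|_{H^1}+\|\rho\tilde p_2\|_2\lesssim\epsilon^{2\kappa}X+\beta$.

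Consider a functional $\int(\alpha_1f'+\alpha_0f)q$ whose coefficients and their derivatives are $O(e^{-|y|})$. The transport terms contribute $-\dot a\int(\alpha_1'f'+\alpha_0'f)q=O(\mathcal R)$ to its time derivative. Up to $O(\mathcal R)$, that derivative can therefore be computed from $f_t=q$ and $q_t=-AA^*f$.

Let $\tilde u=A^*f$ and $B_0=-\int m'\tilde uq$. Integration by parts gives
$$\dot B_0=-\int m'q\,A^*q+\int m'\tilde u\,A\tilde u+O(\mathcal R)=\tfrac12\int P'q^2-\tfrac12\int V'\tilde u^2+O(\mathcal R).$$
On the other hand,
$$R_2=(U''(K)-U''(K_2))u+\tfrac12U'''(K)u^2+O(|u|^3).$$
The linear term contributes $O(\beta N)$ to $F_2$, and $U'''(K)\partial_xK_2=V'+O(\epsilon^{1/3}e^{-2|y|/3})$. With (21) this gives $F_2=\frac12\int V'\tilde u^2+O(\mathcal R)$. Hence
$$F_2+\dot B_0=\tfrac12\int P'q^2+O(\mathcal R). \tag{22}$$

**Step 2: control near the kink.** Let $n=|h|_{\operatorname{sech}(y/2)}$ and $B_1=-\int fq\operatorname{sech}y$. Since $\operatorname{sech}''\le\operatorname{sech}$ and $P\ge1$,
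$$\dot B_1\ge\int\big(f'^2+\tfrac12f^2-q^2\big)\operatorname{sech}y-C\mathcal R .$$
By (21), $n^2\lesssim\int(f'^2+f^2+q^2)\operatorname{sech}y+\epsilon N^2$. For every $\delta>0$ we have $\operatorname{sech}y\le C_\delta P'+\delta\rho^2$, because $P'>0$ and $\rho^{-2}\operatorname{sech}y\to0$ at infinity. Thus, for every $\delta>0$,
$$\dot B_1\ge cn^2-C_\delta\int P'q^2-\delta X_2^2-C\mathcal R. \tag{23}$$

**Step 3: control on the two half-lines.** Take smooth cutoffs $0\le\chi_\pm\le1$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm y\ge1$. We treat together the two cases
$$(\chi,\mathsf m,k)=(\chi_+,2,-\kappa)\qquad\text{and}\qquad(\chi,\mathsf m,k)=(\chi_-,1,2\kappa).$$
In both, $|V-\mathsf m^2|\chi\lesssim e^{-2|y|}$ and $e^{ky}\chi\lesssim\min(\zeta,\operatorname{sech}\kappa y)$.

Let $\Lambda=(\mathsf m^2-\partial_y^2)^{1/2}$. Its symbol is analytic and nonzero in $|\operatorname{Im}\xi|<1$. Hence $e^{ky}\Lambda e^{-ky}$ is the Fourier multiplier
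$$\omega(\xi)=\big(\mathsf m^2+(\xi+ik)^2\big)^{1/2},\qquad\operatorname{Re}\omega>0,\qquad|\omega|\simeq1+|\xi| .$$
In the same way, $\|\sigma\Lambda^{-1}\varphi\|_2\simeq\|\sigma\varphi\|_{H^{-1}}$ for every exponential weight $\sigma$ of rate at most $\frac12$. This equivalence extends to $\sigma=\rho$ and $\sigma=\operatorname{sech}(y/2)$. Each is comparable to a minimum of two such exponentials, so one bounds $\Lambda^{\pm1}$ by splitting its argument with $\chi_\pm$.

Define
$$\psi_0=\chi u-i\Lambda^{-1}(\chi w),\qquad\psi=e^{ky}\psi_0,\qquad\Phi=|\psi|,\qquad D=\|\Phi(\cdot+1)-\Phi\|_2 .$$
Note that $\|\psi\|_2\lesssim N_\kappa$ and $\|\psi_0\|_\infty\lesssim\|h\|\lesssim\epsilon^{1/2}$. We need two Hardy-type inequalities.

First, the numbers $n_l=\|\Phi\|_{L^2(l,l+1)}$, $l\in\mathbb Z$, satisfy $\sum_l|n_{l+1}-n_l|^2\le D^2$. So $n_l\le n_0+|l|^{1/2}D$, and $n_0\lesssim n$. Since $\rho\lesssim e^{ky}\operatorname{sech}\kappa y$,
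$$|\chi h|_\rho\lesssim\|\rho\psi_0\|_2\lesssim\|\Phi\operatorname{sech}\kappa y\|_2\lesssim n+D. \tag{24}$$

Second, $\|e^{-ky}\Phi(\cdot+1)^2\|_2=e^k\|e^{-ky}\Phi^2\|_2$, and $e^{-ky}\Phi=|\psi_0|\lesssim\epsilon^{1/2}$. Therefore
$$|e^k-1|\,\|e^{-ky}\Phi^2\|_2\le\big\|e^{-ky}\big(\Phi(\cdot+1)^2-\Phi^2\big)\big\|_2\lesssim\epsilon^{1/2}D .$$
As $|\chi u|\le|\psi_0|$ and $\chi u^2\le(\chi u)^2+\mathbf 1_{[-1,1]}u^2$, we conclude that
$$\|e^{ky}\chi u^2\|_2\lesssim\epsilon^{1/2}(D+n). \tag{25}$$

By (19), $\partial_t\psi_0=\dot a\psi_0'+i\Lambda\psi_0+s_1-i\Lambda^{-1}s_2$, where
$$s_1=\chi p_1-\dot a\chi'u,\qquad s_2=\chi(p_2-\mathcal N)-\dot a\chi'w-2\chi'u'-\chi''u-(V-\mathsf m^2)\chi u .$$
After conjugation and the unitary Fourier transform, (20) and (25) give
$$\partial_t\hat\psi=\big(\dot a(i\xi-k)+i\omega\big)\hat\psi+\hat s,\qquad\|s\|_2^2\lesssim n^2+\epsilon D^2+\mathcal R .$$
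Let $b(\xi)=vk+\operatorname{Im}\omega(\xi)$, a bounded function, and set $B_\pm=-\frac12\int b|\hat\psi|^2d\xi$. Then $B_\pm=O(N_\kappa^2)$, and
$$\dot B_\pm=\|b\hat\psi\|_2^2-\operatorname{Re}\int b\,\hat s\,\overline{\hat\psi}+O(\mu\|\psi\|_2^2)\ \ge\ \tfrac12\|b\hat\psi\|_2^2-\tfrac12\|s\|_2^2-C\mathcal R .$$

The function $k^{-1}\operatorname{Im}\omega=\xi/\operatorname{Re}\omega$ is smooth and odd. It has positive derivative at $0$, is positive for $\xi>0$, and tends to $1$ at $+\infty$. Since $v$ is small, $b$ has a zero $\xi_0$ with
$$|b(\xi)|\gtrsim\min(1,|\xi-\xi_0|)\gtrsim|e^{i\xi}-e^{i\xi_0}| .$$
Hence $D\le\|\psi(\cdot+1)-e^{i\xi_0}\psi\|_2\lesssim\|b\hat\psi\|_2$. We absorb the term $\epsilon D^2$, use (24), and add the two cases:
$$\dot B_++\dot B_-\ge cX_2^2-Cn^2-C\mathcal R. \tag{26}$$

**Step 4: conclusion.** Put $\mathcal B=B_0+\theta_1\big(B_1+\theta_2(B_++B_-)\big)$. Choose $\theta_2$ small enough that (23) absorbs the $n^2$ term of (26). Then choose $\delta\ll\theta_2$, and finally $\theta_1>0$ with $\theta_1C_\delta\le\frac12$. Inequalities (22), (23) and (26) give (18). ∎

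## 4. The Lyapunov function

For either value of $\kappa$, put
$$Q=\gamma_2v_2-\gamma_1v_1+B/M=O(\epsilon^{1/2}).$$
By (16) and (17), $M\dot Q\ge\beta+cN_{3\kappa}^2$. The choice $\kappa=\frac1{27}$ gives $\int_{\mathbb R}N_{1/9}^2\,dt\lesssim\epsilon^{1/2}$. From now on $\kappa=\frac19$, so $B$ is integrable in time. With $\varrho=\dot Q+|B|$,
$$\mu+\beta+N^2\lesssim\dot Q\le\varrho,\qquad\int_{\mathbb R}\varrho\,dt\lesssim\epsilon^{1/2}. \tag{27}$$

Let $\nu_*=Q\big/\int_0^1\gamma(v_1+s\nu)^3ds$. The integral is the difference quotient of $v\mapsto\gamma v$, so
$$\nu_*=(1+O(\epsilon))Q,\qquad|\nu-\nu_*|\lesssim|B|,\qquad|\dot\nu_*|+|\dot z-\nu_*|\lesssim\varrho .$$

The function $Q$ is strictly increasing. If it were negative for all $t$, then $z$ would be bounded above on $[0,\infty)$, contradicting $\int\beta<\infty$. Likewise $Q$ is not always positive. We define $t_*$ to be its unique zero.

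By (27), the limits $v_j^\pm=\lim v_j$ exist. Hence $B$ has limits at $\pm\infty$, and these vanish because $B$ is integrable. Since $Q(-\infty)<0<Q(+\infty)$,
$$v_1^->v_2^-,\qquad v_1^+<v_2^+. \tag{28}$$

The function $Z(t)=z(t_*)+\int_{t_*}^t\nu_*$ decreases before $t_*$, increases after $t_*$, and satisfies
$$|z-Z|\lesssim\epsilon^{1/2}. \tag{29}$$
For $s\ge t_*$, $k\in\{0,1\}$ and $p\in\{1,2\}$, we have
$$\int_s^\infty\nu_*z^ke^{-pz}\,dt\lesssim z(s)^ke^{-pz(s)},\qquad\int_s^\infty\beta\,dt\lesssim e^{-z(s)/2}. \tag{30}$$
The first bound follows by changing variables to $Z$. For the second, $\int_s^t\beta\lesssim Q(t)$, so $(\int_s^\infty\beta)^2\lesssim\int_s^\infty\nu_*\beta$.

Under time reversal, $-B(-t)$ and $-Q(-t)$ have the same properties as $B$ and $Q$. Every estimate for $t\ge t_*$ therefore has a mirror image for $t\le t_*$.

## 5. Energy estimates

For a bounded Lipschitz function $\alpha(t,x)$, put
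$$\Pi=U(K+u)-U(K)-\big(U'(K_1)+U'(K_2)\big)u=Iu+\tfrac12U''(K)u^2+O(|u|^3),$$
$$\mathsf e=\tfrac12(w^2+u_x^2)+\Pi,\qquad\mathcal F_\alpha=\int(\mathsf e+\alpha wu_x)\,dx .$$
If $|\alpha|\lesssim\epsilon^{1/2}$, then (7), (10) and (12) give
$$c\|h\|^2-C\beta^2\le\mathcal F_\alpha\le C(\|h\|^2+\beta^2). \tag{31}$$

**Lemma 8.** Let $T_j=R_j\partial_xK_j+r_j^{(2)}u_x+w\,\partial_xr_j^{(1)}$. Then
$$\dot{\mathcal F}_\alpha=\int\alpha_twu_x-\int\alpha_x(\mathsf e-2\Pi)+\sum_j\int(\alpha-v_j)T_j+O(\beta N^2+\beta^{5/2}). \tag{32}$$

*Proof.* By density it suffices to compute for $H^2\times H^1$ solutions. Regard $\Pi$ as a function of $(u,K_1,K_2)$. Then
$$\partial_{K_j}\Pi=R_j,\qquad\partial_u\Pi=I+R_j+U''(K_j)u,\qquad\partial_tK_j=-v_j\partial_xK_j-r_j^{(1)} .$$
Use (11), the identity $u_x\partial_u\Pi=\partial_x\Pi-\sum_jR_j\partial_xK_j$, and integration by parts. This produces the three displayed terms of (32), together with
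$$\sum_j\langle I,r_j^{(1)}\rangle+\sum_j\int\Big[wr_j^{(2)}+u_x\partial_xr_j^{(1)}+U''(K_j)ur_j^{(1)}+v_j\big(r_j^{(2)}u_x+w\partial_xr_j^{(1)}\big)\Big].$$
The last integral equals $\Omega((\mathcal A_j+v_j\partial_x)r_j,h)$, which is zero by (13) and (8). Now apply (15). ∎

By (12) and (14), if $|\varphi|+|\varphi_x|\le\min\{A_0,A_1(1+|x-a_j|)\}$, then
$$\Big|\int\varphi T_j\Big|\lesssim A_1N^2+A_0\beta N. \tag{33}$$

**Proposition 9.** For $t_*\le s\le t$,
$$\|h(t)\|^2+\int_s^t\nu_*N^2\lesssim\|h(s)\|^2+e^{-2z(s)}, \tag{34}$$
$$\|h(s)\|^2\lesssim\frac{z(t)}{z(s)}\|h(t)\|^2+e^{-2z(s)}. \tag{35}$$

*Proof of (34).* Take $\alpha=(v_1+v_2)/2$. Since $\int T_j=F_j+O(\mu N)$, (32) becomes
$$\dot{\mathcal F}_\alpha=-\tfrac\nu2(F_2-F_1)+O\big(\mu\|h\|^2+|\nu|\mu N+\beta N^2+\beta^{5/2}\big). \tag{36}$$
Replacing $\nu$ by $\nu_*\ge0$ costs $O(\varrho\|h\|^2)$, and $\dot\nu_*B$ obeys the same bound. Proposition 7, the estimate $\mu N\lesssim\beta N+N^3$ and Young's inequality give
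$$\frac d{dt}\big(\mathcal F_\alpha-\tfrac12\nu_*B\big)\le-c\nu_*N^2+C\big(\nu_*\beta^2+\beta^{5/2}+\varrho\|h\|^2\big).$$
By (29) and (30), the terms $\nu_*\beta^2$ and $\beta^{5/2}$ have integral $O(e^{-2z(s)})$ over $[s,\infty)$. Also $|\nu_*B|\lesssim\epsilon^{1/2}\|h\|^2$. Now (31), (27) and Gronwall's lemma give (34).

*Proof of (35).* Let $\alpha=v_1$ for $x\le a_1$ and $\alpha=v_2$ for $x\ge a_2$, with $\alpha$ affine on $J=[a_1,a_2]$. Then
$$\alpha_x=\frac\nu z\mathbf 1_J,\qquad\alpha_t+\alpha\alpha_x=O(\mu).$$
Estimate (33) applies to $\alpha-v_j$ with $A_0\simeq|\nu|$ and $A_1\simeq|\nu|/z$. Since $\dot z=\nu+O(\mu)$, (32) gives
$$\frac d{dt}(z\mathcal F_\alpha)=\nu\mathcal W+O\big(|\nu|N^2+|\nu|z\beta N+\varrho z(\|h\|^2+\beta^2)+z\beta^{5/2}\big),$$
where
$$\mathcal W=\mathcal F_\alpha-\int_J(\mathsf e+\alpha wu_x-2\Pi)=\int_{\mathbb R\setminus J}(\mathsf e+\alpha wu_x)+2\int_J\Pi .$$
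Outside a fixed neighbourhood of $\{a_1,a_2\}$ we have $U''(K)\ge\frac12$. So the negative part of $\Pi$ has integral $O(N^2+\beta N)$, and $\mathcal W\ge-C(N^2+\beta N)$. Also $|\mathcal W|\lesssim\|h\|^2+\beta^2$. Replacing $\nu$ by $\nu_*$, we obtain
$$\frac d{dt}(z\mathcal F_\alpha)\ge-C\big(\nu_*N^2+\nu_*z\beta\|h\|+\varrho z(\|h\|^2+\beta^2)+z\beta^{5/2}\big).$$
Let $G=z\|h\|^2$. Integrating and using (27), (29)–(31) and (34) gives
$$G(s)\lesssim G(t)+z(s)e^{-2z(s)}+\|h(s)\|^2+z(s)e^{-z(s)}\|h(s)\|+\epsilon^{1/2}\sup_{[s,t]}G .$$
The third term on the right is absorbed because $z$ is large, and the fourth by Young's inequality. The resulting bound holds with any $s'\in[s,t]$ in place of $s$. Taking the supremum over $s'$ absorbs the last term and proves (35). ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 4

**Proof of Theorem 2.** Take $\alpha=\tanh(x-a_j)$ in (32). Using (33),
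$$\dot{\mathcal F}_\alpha\le-\tfrac14\int\operatorname{sech}^2(x-a_j)\,(w^2+u_x^2)+C(\beta+N^2).$$
Since $|\mathcal F_\alpha|\lesssim\epsilon$, (27) gives $\int E_j\,dt\lesssim\epsilon^{1/2}$. By (11), $|\dot E_j|\lesssim E_j+\beta^2+\mu^2$, which is integrable. Hence $E_j\to0$, proving part 1.

Because $h$ is bounded, it follows that $N\to0$. By (27) and (28), $z\to\infty$. So (14) gives $\dot a_j-v_j\to0$, and part 2 follows from (28).

For part 3, let $s_0$ be the point closest to $t_*$ in the interval with endpoints $s,t$. It lies between $t_*$ and $s$, and also between $t_*$ and $t$. Proposition 9 and its mirror image give
$$\|h(t)\|^2\lesssim\|h(s_0)\|^2+e^{-2z(s_0)}\lesssim\frac{z(s)}{z(s_0)}\|h(s)\|^2+e^{-2z(s_0)} .$$
Since $z=\ell+O(\epsilon)$, this proves (6). ∎

**Proof of Theorem 1.** The first inequality in (5) follows from (6) and (9). The second follows from $\ell\ge L-C$ and $|\dot\ell|\lesssim\epsilon^{1/2}$. The stated property of $t_*$ follows from (29). Since $Q(0)=\dot\ell(0)+O(\epsilon)$, the condition $\dot\ell(0)\ge C\epsilon$ forces $t_*<0$.

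It remains to prove the lower bound. By Theorem 2, the norm $\|\phi_x\|_{L^2(|x-a_j|<R)}$ tends to $(\gamma(v_j^\pm)M)^{1/2}$ when first $t\to\pm\infty$ and then $R\to\infty$. The corresponding norm for the sum of the two static kinks is at most $M^{1/2}+o(1)$. Hence $\liminf\|\vec g\|\gtrsim\max_j(v_j^\pm)^2$.

Since $\ell\to\infty$, (2) and (9) also give $\epsilon\lesssim\max_j(v_j^\pm)^2+\liminf\|\vec g\|^2$. Thus $\liminf\|\vec g\|\gtrsim\epsilon$. Items 1–3 follow, using a time translation for item 1. ∎

**Proof of Corollary 4.** By [4], exactly one solution has the stated convergence at some exponential rate. So it suffices to show that the convergence is always exponential.

The energy is $2M\gamma(v)$, so Theorem 2 applies. Comparing its local limits with the hypothesis gives
$$a_j-(-1)^jvt\to0,\qquad v_j\to(-1)^jv,\qquad\|h\|\to0 .$$
Let $p=Q(+\infty)-Q>0$. By (27), $|v_j-(-1)^jv|\lesssim p$. Taylor's formula then gives
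$$p=\gamma(v)^3(2v-\nu)+O(p^2+|B|).$$
Now $p$ is small, $B$ is integrable, and $\int_0^T(2v-\nu)=2vT-z(T)+O(1)$ is bounded. Hence $p\in L^1(0,\infty)$.

In (36) we have $|\dot{\mathcal F}_\alpha|\lesssim\dot Q$ and $\mathcal F_\alpha\to0$. So $\|h\|^2\lesssim p+\beta^2$ is integrable. As $z=2vt+o(1)$, it follows that $\liminf_{t\to\infty}z\|h\|^2=0$. Then (35) gives $\|h(s)\|\lesssim e^{-z(s)}$ for $s\ge t_*$. By (14), $\mu\lesssim e^{-z}$, so the parameters also converge exponentially. ∎

## 7. Proof of Theorem 3

Let $z_*=z(t_*)$ and $\lambda_*=e^{-(1+C\epsilon)z_*/2}$. While $Z\le z_*+1$ we have $\dot Q\gtrsim\beta\gtrsim\lambda_*^2$. So $Z$ reaches $z_*+1$ at a time $t_1$ with $0<t_1-t_*\lesssim\lambda_*^{-1}$. Since $Q$ increases, $Q\gtrsim\lambda_*$ on $[t_1,\infty)$. With the mirror estimate, this gives
$$\int_{\mathbb R}ze^{-z}dt\lesssim z_*e^{-z_*}/\lambda_*\lesssim\epsilon^{1/2}L .$$

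By time reversal we may take $t\ge0$. Let $\tilde z(t)=\ell(0)+\int_0^t\nu$. By (14) and (27), $\tilde z=z+O(\epsilon)$. So (16) yields
$$|\ddot{\tilde z}-16e^{-\tilde z}|+|\dot v_1+\dot v_2|\lesssim\epsilon ze^{-z}+N^2 .$$
The integral of the right side over $[0,t]$, and the differences $|v_j-\dot x_j|$ on $[0,t]$, are $O(\Delta(t))$, where
$$\Delta(t)=\epsilon^{3/2}L+\epsilon^{1/2}\sup_{[0,t]}\|\vec g\|+\int_0^tN^2 .$$
In particular $|\dot x_1+\dot x_2-\dot d_1-\dot d_2|\lesssim\Delta$.

The solution of $\ddot d=16e^{-d}$ with data $(d_0,p)$ has velocity
$$\Psi(t;d_0,p)=\lambda\tanh(\theta+\lambda t/2),\qquad\lambda^2=p^2+32e^{-d_0},\qquad\tanh\theta=p/\lambda .$$
Since $\partial_p\lambda=\tanh\theta$ and $\partial_p\theta=1/\lambda$,
$$\partial_p\Psi=\tanh\theta\,\tanh(\theta+\tfrac{\lambda t}2)+\big(1+\tfrac{\lambda t}2\tanh\theta\big)\operatorname{sech}^2(\theta+\tfrac{\lambda t}2).$$
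For $t\ge0$ this is $O(1+\lambda t)$, and it is $O(1)$ if $\theta\ge-1$. Differentiating $\Psi(t-s;\tilde z(s),\nu(s))$ in $s$ gives
$$\nu(t)-\Psi(t;\ell(0),\nu(0))=\int_0^t\partial_p\Psi\big(t-s;\tilde z(s),\nu(s)\big)\,\big(\ddot{\tilde z}-16e^{-\tilde z}\big)(s)\,ds. \tag{37}$$
Also $\dot d_2-\dot d_1=\Psi(t;\ell(0),\dot\ell(0))$, and $\lambda\lesssim\epsilon^{1/2}$ for all data involved. Hence
$$|\dot x_j-\dot d_j|\lesssim(1+\epsilon^{1/2}t)\,\Delta(t).$$
By Theorem 1 and (9), $\Delta(t)\lesssim\epsilon^{-1/2}\eta^2L(1+\tau)^2$. This proves the first estimate of Theorem 3, and the second follows by integration.

Now let $t_*=0$ and $\lambda_0=e^{-\ell(0)/2}$. By (34), $\|h\|^2+\int_0^\infty QN^2\lesssim\eta^2$. Therefore $|\nu-\nu_*|\lesssim\eta^2$ and $|\nu(0)|+|\dot\ell(0)|\lesssim\epsilon^{1/2}\eta$.

*Case $\lambda_0\le\eta$.* Since $\int_0^tN^2\lesssim Q(t)$, we have $(\int_0^\infty N^2)^2\lesssim\int_0^\infty QN^2\lesssim\eta^2$. By (14) and (30), the total variation of $v_j$ on $[0,\infty)$ is $O(\eta)$. The formula for $\Psi$ gives the same bound for $\dot d_j$. Hence $|\dot x_j-\dot d_j|\lesssim\eta$, as required.

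*Case $\lambda_0\ge\eta$.* Here $z_*\lesssim L$, so $\lambda_*\simeq\lambda_0$. Splitting the integral at $t_1$ gives $\int_0^\infty N^2\lesssim\eta^2/\lambda_0$. Hence
$$\Delta\lesssim\eta^2/\lambda_0+\epsilon^{3/2}L .$$
On $[0,t_1]$ we have $e^{-\tilde z/2}\simeq\lambda_0$ and $\nu\ge-C\epsilon^{1/2}\lambda_0$. After $t_1$ we have $\nu>0$. So $\theta\ge-1$ throughout (37), and also for initial velocities between $\nu(0)$ and $\dot\ell(0)$. Thus $|\dot x_j-\dot d_j|\lesssim\Delta$, which completes the proof. ∎
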